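\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\sm}{sm}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title[Interpolation at lattice points]
{Interpolation at lattice points via greatest common divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the lattice points in the dilates of a bounded convex set
$P\subset\R^n$ of positive volume. Gundlach showed that the least degree of a
hypersurface through these points and the degree needed to interpolate on them
both grow linearly. Their rates $v_P$ and $w_P$ satisfy
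$v_P^{n-1}w_P\leq n!\vol(P)$, with equality for plane triangles. We give a short,
self-contained proof that uses neither limit shapes nor intersection numbers.
For triangles, we divide the Laurent polynomials vanishing to a given order by
their greatest common divisor and count what is left. Gundlach's description of
the limit shape of the standard monomials of a triangle follows as a consequence.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $n\geq1$ and $\N=\{0,1,2,\dots\}$. For $e\in\N^n$, we use the multi-index
notation $a^e$, $e!$ and $|e|=e_1+\cdots+e_n$. Minkowski sums are written $A+B$,
and $dA=\{da\mid a\in A\}$ is always a dilate.

To a bounded set $A\subset\R^n$ we attach two integers. The first, $r_A$, is the
least degree of a nonzero real polynomial that is zero on $A\cap\Z^n$. The second,
$s_A$, is the least $m\in\N$ for which the polynomials of degree at most $m$
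restrict to all functions $A\cap\Z^n\to\R$. Both are monotone in $A$ and invariant
under integer translations. Our aim is a simple proof of the following result
\cite[Corollary~10 and Theorem~22]{Gun}.

\begin{theorem}[Gundlach]\label{main}
Let $P\subset\R^n$ be bounded and convex, with $\vol(P)>0$.
\begin{enumerate}[label=\alph*)]
\item As the real number $d$ tends to infinity, $(r_{dP}-1)/d$ and $s_{dP}/d$ have
finite positive limits $v_P$ and $w_P$. Neither quotient exceeds its limit for
any $d>0$.
\item We have $v_P^{n-1}w_P\leq n!\vol(P)$.
\item If $P\subset\R^2$ is a compact triangle, then $v_Pw_P=2\vol(P)$.
\end{enumerate}
\end{theorem}

We work in the unique factorization domain $R=\R[X_1^{\pm1},\dots,X_n^{\pm1}]$.
Let $F_A\subset R$ be the span of the monomials $X^a$ with $a\in A\cap\Z^n$, so
that $F_AF_B\subseteq F_{A+B}$. The substitution $X_i=\exp(z_i)$ embeds $R$ in the
ring of power series in $z_1,\dots,z_n$:
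\begin{equation}\label{series}
f=\sum_a c_aX^a\quad\longmapsto\quad
\sum_{e\in\N^n}\Big(\sum_a c_aa^e\Big)\frac{z^e}{e!}.
\end{equation}
For $f\neq0$, the first nonzero homogeneous part of this series is the
\emph{lowest form} of $f$, and its degree is the \emph{order} $\ord(f)$. We put
$\ord(0)=\infty$. Under multiplication, lowest forms multiply and orders add.
Consider the ideals
\[
M_m=\{f\in R\mid \ord(f)\geq m\}\qquad(m\in\N).
\]
Since $\prod_i(X_i-1)^{e_i}$ has lowest form $z^e$, truncating \eqref{series}
identifies $R/M_m$ with the space of polynomials in $z$ of degree less than $m$.
This space has dimension $\binom{m+n-1}{n}$.

The link with interpolation is a well-known duality, used for example in
\cite{Dum} and \cite{Gun}.

\begin{lemma}\label{duality}
Let $A$ be a bounded set containing a lattice point.
\begin{enumerate}[label=\alph*)]
\item We have $r_A\geq m$ if and only if $F_A+M_m=R$.
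\item The largest order of a nonzero element of $F_A$ is $s_A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Up to the factors $1/e!$, the map $F_A\to R/M_m$ is given by the matrix $(a^e)$
with $a\in A\cap\Z^n$ and $|e|<m$. Its transpose restricts polynomials of degree
less than $m$ to $A\cap\Z^n$. So the map is surjective exactly when $r_A\geq m$,
and injective exactly when $s_A<m$.
\end{proof}

The superadditivity that follows is also standard; compare \cite[Lemma~3.7]{Ito}.

\begin{corollary}\label{superadditive}
If the bounded sets $A$ and $B$ contain lattice points, then
\[
r_{A+B}-1\geq(r_A-1)+(r_B-1),\qquad s_{A+B}\geq s_A+s_B,\qquad s_A\geq r_A-1.
\]
\end{corollary}
\begin{proof}
By Lemma~\ref{duality}a), we have $r_A-1\geq m$ if and only if every monomial
$z^e$ with $|e|\leq m$ is the lowest form of an element of $F_A$. Multiplying such
elements of $F_A$ and $F_B$ gives the first inequality. The other two now follow
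from Lemma~\ref{duality}b).
\end{proof}

The rest of the note is arranged as follows. Apart from basic algebra, it uses
only the fact that $|dK\cap\Z^n|/d^n\to\vol(K)$ for bounded convex sets~$K$.

In section~\ref{convex}, we prove parts a) and b) of Theorem~\ref{main} by
Fekete's argument and a dimension count. In \cite{Gun}, they are obtained by
constructing a limit shape $S_P$ of the standard monomials, computing its volume,
and proving convergence to it. None of these steps is needed here.

In section~\ref{coprime}, we show that Laurent polynomials without a common factor
give a lower bound for $v_P$. This replaces the mixed volume inequality
\cite[Theorem~16]{Gun}, which rests on the Bernstein--Kushnirenko theorem or on a
B\'ezout-type argument with Pick's theorem.

In section~\ref{triangles}, we remove a greatest common divisor and deduce that a
triangle $P$ contains at most as many lattice points as the triangle with corners
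$(0,0)$, $(v_P,0)$, $(0,w_P)$. This count is the main new step, and it completes
the proof of Theorem~\ref{main}.

Section~\ref{standard} is a supplement, in which we recover the full description
of $S_P$ for triangles given in \cite[Theorem~22]{Gun}.

\section{Dilates of convex sets}\label{convex}

From now on, $P$ is as in Theorem~\ref{main}. A \emph{copy of size $d\geq0$} is a
set $dP+u$ with $u\in\R^n$. By convexity, the sum of copies of sizes $d$ and $d'$
is a copy of size $d+d'$. Fix $c>0$ such that $cP$ contains a translate of
$[0,1]^n$. Then, for any copy $Q$ of size $d$,
\begin{equation}\label{fit}
tP\text{ contains an integer translate of }Q\text{ whenever }t\geq d+c.
\end{equation}
Indeed, $tP=Q+Q'$ for a copy $Q'$ of size $t-d\geq c$, and $Q'$ contains a lattice
point.

\begin{proof}[Proof of Theorem~\ref{main}a)]
Put
\[
v_P=\sup\frac{r_Q-1}{d},\qquad w_P=\sup\frac{s_Q}{d},
\]
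where $Q$ runs over the copies of all sizes $d>0$ that contain a lattice point.
Some copy contains $\{0,1\}^n$, which lies on no hyperplane, so $v_P>0$.
Corollary~\ref{superadditive} gives $v_P\leq w_P$. If $P$ has diameter $C$, then
each coordinate takes at most $Cd+1$ values on $Q\cap\Z^n$, and Lagrange
interpolation gives $s_Q\leq nCd$. So $w_P$ is finite. We have
\begin{equation}\label{bounds}
r_Q-1\leq v_Pd\qquad\text{and}\qquad s_Q\leq w_Pd
\end{equation}
for every copy $Q$ of size $d\geq0$, since this is trivial if $Q$ is a point or
contains no lattice point.

Let $\varphi$ stand for either $r-1$ or $s$, and fix $Q$ as in the suprema. For
$t\geq d+c$ and $k=\lfloor(t-c)/d\rfloor$, we obtain
$\varphi(tP)\geq\varphi(kQ)\geq k\varphi(Q)$ from \eqref{fit} and
Corollary~\ref{superadditive}. Thus
$\liminf_{t\to\infty}\varphi(tP)/t\geq\varphi(Q)/d$. As $Q$ was arbitrary,
$\varphi(tP)/t$ tends to the supremum.
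\end{proof}

In the terminology of Ito \cite[section~4]{Ito}, who already obtained the first
limit along the integers, $v_P$ is the Seshadri constant of $P$.

Theorem~\ref{main}b) follows by applying the next lemma to $dP$, dividing by
$d^n$, and letting $d\to\infty$. (For finer inequalities of this type on
projective varieties, see \cite{AI} and \cite{FL}.)

\begin{lemma}\label{volume}
If $r_P\geq2$, then $(r_P-1)^{n-1}s_P\leq n!\vol(P)$.
\end{lemma}
\begin{proof}
Write $\rho=r_P-1$ and $s=s_P$, and choose $f\in F_P$ of order $s$. Let $k$ be a
large integer. Since $r_{kP}\geq k\rho$ by Corollary~\ref{superadditive}, the map
\[
F_{kP}\longrightarrow R/(M_{k\rho}+fR)
\]
is surjective. Its kernel contains $fF_{(k-1)P}$. Its target is the cokernel of
the injection $R/M_{k\rho-s}\to R/M_{k\rho}$ given by multiplication by $f$. Hence
\begin{align*}
\dim F_{kP}-\dim F_{(k-1)P}
&\geq\binom{k\rho+n-1}{n}-\binom{k\rho-s+n-1}{n}\\
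&=\frac{\rho^{n-1}s}{(n-1)!}\,k^{n-1}+o(k^{n-1}).
\end{align*}
Summation gives $|kP\cap\Z^n|\geq\rho^{n-1}s\,k^n/n!+o(k^n)$, and the claim
follows.
\end{proof}

\section{Laurent polynomials without common factors}\label{coprime}

For the rest of the note, $n=2$. In this section, $P$ need not be a triangle.

\begin{lemma}\label{key}
Let $Q$ be a copy of size $d\geq0$, and let $V\subseteq F_Q\cap M_m$ be a set whose
greatest common divisor is $1$. Then $m\leq v_Pd$.
\end{lemma}

This is an instance of the principle, going back to Zariski \cite{Zar}, that
isolated base points of a linear system do no harm asymptotically. The proof uses
only that $V$ generates an ideal of finite codimension. The value of that
codimension, which is what the Bernstein--Kushnirenko theorem bounds, plays no
role.

\begin{proof}
After multiplying $V$ by a monomial and translating $Q$ accordingly, we may assume
that $0\in Q$. Let $J$ be the ideal generated by $V$. The elements of $V$ still
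have no common factor in the localization $\R(X_1)[X_2^{\pm1}]$ of $R$. That ring
is a principal ideal domain, so they generate its unit ideal. Clearing
denominators, we find in $J$ a nonzero polynomial in $X_1$ alone. Likewise, $J$
contains one in $X_2$ alone. Therefore $R/J$ is finite-dimensional, and
$R=F_B+J$ for some copy $B$, say of size $b$.

Substituting this equation into itself gives $R=F_{B+kQ}+J^{k+1}$ for all
$k\in\N$. Indeed, if this holds for $k-1$, then, as $0\in Q$,
\[
R=F_B+\sum_{f\in V}fR
=F_B+\sum_{f\in V}f\big(F_{B+(k-1)Q}+J^k\big)
\subseteq F_{B+kQ}+J^{k+1}.
\]
Since $J^{k+1}\subseteq M_{(k+1)m}$, Lemma~\ref{duality}a) and \eqref{bounds} yield
\[
(k+1)m\leq r_{B+kQ}\leq v_P(b+kd)+1.
\]
Divide by $k$ and let $k\to\infty$.
\end{proof}

\section{Counting lattice points in triangles}\label{triangles}

Now let $P$ be a compact triangle, and write $v=v_P$ and $w=w_P$. For
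$0\neq f\in R$, let $l(f)$ be the least size of a copy $Q$ with $f\in F_Q$. The
only special property of triangles that we need is the following variant of
\cite[Lemma~20]{Gun}. Its proof also shows that the least size is attained.

\begin{lemma}\label{division}
We have $l(fg)=l(f)+l(g)$ for nonzero $f,g\in R$. If $Q$ is a copy of size $d$ and
$g$ divides a nonzero element of $F_Q$, then there is a copy $Q'$ of size $d-l(g)$
with $F_Q\cap gR=gF_{Q'}$.
\end{lemma}
\begin{proof}
We can write $P=\{x\mid\lambda_i(x)\leq b_i\text{ for }i=1,2,3\}$ with linear forms
$\lambda_i$ of sum $0$ and numbers $b_i$ of sum $1$. For $\beta\in\R^3$, the set
\[
P(\beta)=\{x\mid\lambda_i(x)\leq\beta_i\text{ for }i=1,2,3\}
\]
is either empty or a copy of size $\beta_1+\beta_2+\beta_3$, and all copies arise
in this way. Let $\delta_i(f)$ be the maximum of $\lambda_i$ on the exponents
occurring in $f$. This is a weighted degree on the domain $R$, so
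$\delta_i(fg)=\delta_i(f)+\delta_i(g)$. Moreover, $f\in F_{P(\beta)}$ if and only
if $\delta_i(f)\leq\beta_i$ for all $i$. Hence $l=\delta_1+\delta_2+\delta_3$, and
for $Q=P(\beta)$ we can take $Q'=P(\beta-\delta(g))$.
\end{proof}

Note that $l(g)=0$ only for units, and that Lemma~\ref{duality}b) and
\eqref{bounds} give
\begin{equation}\label{slope}
\ord(g)\leq w\,l(g)\qquad\text{for all }g\neq0.
\end{equation}

\begin{theorem}\label{count}
Let $T$ be the triangle with corners $(0,0)$, $(v,0)$, $(0,w)$. Then
$|dP\cap\Z^2|\leq|dT\cap\Z^2|$ for every $d>0$.
\end{theorem}

Some hypothesis on $P$ is necessary: the rectangle $[0,1]\times[0,2]$ has $v=1$
and $w=3$, so its area exceeds that of $T$.

\begin{proof}
Put $V_m=F_{dP}\cap M_m$, so that
$|dP\cap\Z^2|=\sum_{m\geq0}\dim(V_m/V_{m+1})$. It suffices to show that $dT$
contains at least $\dim(V_m/V_{m+1})$ lattice points with coordinate sum $m$. We
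may assume that $V_m$ has an element of order exactly $m$.

Let $g$ be the greatest common divisor of $V_m$, and put $j=\ord(g)$ and
$i=m-j\geq0$. The set $g^{-1}V_m\subseteq M_i$ has greatest common divisor $1$. By
Lemma~\ref{division}, it lies in $F_{Q'}$ for a copy $Q'$ of size $d-l(g)$. So
Lemma~\ref{key} and \eqref{slope} give
\[
\frac iv+\frac jw\leq\big(d-l(g)\big)+l(g)=d.
\]
Since $v\leq w$, all of the $i+1$ points $(i,j),(i-1,j+1),\dots,(0,m)$ lie in $dT$.
On the other hand, division by $g$ embeds $V_m/V_{m+1}$ in $M_i/M_{i+1}$. This is
the space of binary forms of degree $i$, which has dimension $i+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}c)]
Letting $d\to\infty$ in Theorem~\ref{count} gives $\vol(P)\leq\vol(T)=vw/2$. The
reverse inequality is part b).
\end{proof}

\begin{remark}
Removing $g$ is the classical passage from a linear system to its moving part. The
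count above is thus a finite analogue of the description of Okounkov bodies of
surfaces by Zariski decomposition \cite[Theorem~6.4]{LM}. For rational triangles,
one can also derive $vw=2\vol(P)$ from the duality between nef and pseudoeffective
classes on a blown-up toric surface; compare \cite[section~4]{CK} for weighted
projective planes. That route also needs Demailly's comparison of nefness with jet
separation \cite[Theorem~6.4]{Dem}, and hence an ampleness criterion and a
vanishing theorem (see \cite[Lemma~3.9]{Ito}).
\end{remark}

\section{Standard monomials}\label{standard}

We keep the triangle $P$ and order monomials degree-lexicographically. For a
bounded set $A$, let $E_A\subset\N^2$ consist of the exponents of the
\emph{standard monomials}, those that are not the leading monomial of any
polynomial vanishing on $A\cap\Z^2$. The limit shape $S_P$ of \cite{Gun} is the
closure of $\bigcup_{k\geq0}2^{-k}E_{2^kP}$.

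For $f\neq0$, let $\sm(f)$ be the exponent of the smallest monomial in the series
\eqref{series}. Then $\sm(fg)=\sm(f)+\sm(g)$ and $|\sm(f)|=\ord(f)$. As in
\cite[Lemma~4]{Gun},
\[
E_A=\{\sm(f)\mid 0\neq f\in F_A\},
\]
because the vector $(a^e)_{a\in A\cap\Z^2}$ lies outside the span of its
predecessors exactly when some linear form $(c_a)$ kills them but not it.

\begin{theorem}[{\cite[Theorem~22]{Gun}}]\label{shape}
Let $\Delta$ be the triangle with corners $(0,0)$, $(v,0)$, $(0,v)$.
\begin{enumerate}[label=\alph*)]
\item Suppose that $f\in R$ is irreducible and that $e=\sm(f)/l(f)$ satisfies
$|e|\geq\sqrt{2\vol(P)}$. Then $w=|e|$, $v=2\vol(P)/|e|$ and
$S_P=\hull(\Delta\cup\{e\})$.
\item If no such $f$ exists, then $v=w=\sqrt{2\vol(P)}$ and $S_P=\Delta$.
\end{enumerate}
\end{theorem}

The upper bound for $S_P$ comes from factorization, as in \cite{Gun}, with
Lemma~\ref{key} again taking the place of mixed volumes.

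\begin{proof}
By \eqref{fit}, any $g\neq0$ with $l(g)\leq t-c$ has a monomial multiple in
$F_{tP}$. This multiple has the same value of $\sm$.

We first show that $S_P\supseteq\hull(\Delta\cup\{e\})$ for any irreducible $f$ and
$e=\sm(f)/l(f)$. Fix $0<\tau<1$. For large $t=2^k$, put
$j=\lfloor\tau t/l(f)\rfloor$ and $Q=((1-\tau)t-c)P$. The products $f^jh$ with
$0\neq h\in F_Q$ show that $E_{tP}$ contains $j\sm(f)+E_Q$. The set $E_Q$ contains
all $e'\in\N^2$ with $|e'|<r_Q$, and $r_Q/t\to(1-\tau)v$. Hence
$\tau e+(1-\tau)\Delta\subseteq S_P$. As $S_P$ is closed, the claim follows.

Call an irreducible $f$ \emph{steep} if $\ord(f)>v\,l(f)$. Up to units, there is at
most one steep element. For if $f_1,f_2$ were two, then for large $t$ suitable
monomial multiples of the powers $f_i^{\lfloor(t-c)/l(f_i)\rfloor}$ would be
relatively prime elements of $F_{tP}$ of order greater than $vt$, contrary to
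Lemma~\ref{key}. Also, by additivity, $\sm(h)\in l(h)\Delta$ whenever $h\neq0$ has
no steep factor.

Suppose that there is no steep element. Then $E_{tP}\subseteq t\Delta$ for all $t$,
so $S_P=\Delta$ and $w=v$. By Theorem~\ref{main}c), both numbers equal
$\sqrt{2\vol(P)}$. Any $e$ as in a) lies in $\Delta$ and so has $|e|=v$. Both
assertions therefore hold.

Suppose that $f$ is steep, and put $e=\sm(f)/l(f)$ and $H=\hull(\Delta\cup\{e\})$.
Write a nonzero $g\in F_{tP}$ as $f^jh$, where $h$ has no steep factor. Then
\[
\sm(g)\in j\,l(f)e+l(h)\Delta\subseteq l(g)H\subseteq tH.
\]
Hence $S_P=H$ and $w\leq|e|$. Together with \eqref{slope}, this gives $w=|e|>v$. By
Theorem~\ref{main}c), we have $v=2\vol(P)/|e|$ and $w>\sqrt{2\vol(P)}>v$. So the
hypothesis of a) holds precisely for the associates of $f$, and its conclusion
holds for them.
\end{proof}

\end{document}
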